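\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\PL}{\mathrm{PL}_+([0,1])}
\newcommand{\Out}{\mathop{\mathrm{Out}}\nolimits}
\newcommand{\val}{\mathop{\mathrm{val}}\nolimits}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Chameleons are rare]{Chameleons are rare: Isomorphisms and embeddings via local actions for the groups of Bieri, Strebel and Stein}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\flushleft {\it Abstract:}}\\
A group $P$ of slopes and a module $A$ of breakpoints determine groups $F(A,P,\ell)<T(A,P,\ell)<V(A,P,\ell)$ of piecewise affine maps. We prove that, unless these are Higman--Thompson groups, all isomorphisms between them are induced by piecewise affine maps. This solves the isomorphism problem for the groups $F(A,P,\ell)$ with $P$ cyclic, the case left by Bieri and Strebel, and it completes the classification of the groups $V(A,P,\ell)$ begun by Higman, Pardo and Matui. Outside one further family, we also determine exactly when one group $F(A,P,\ell)$ embeds in another. Finally, we show that $F(A,P,\ell)$ embeds in Thompson's group $F$ only if it is one of the groups $F_n$. In particular none of the groups $F_{p/q}$ does, which was previously known for the slope $3/2$. The proofs compare the local actions of a conjugating map, and show that on some interval there is only one.

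\tableofcontents

\section{Introduction}

In this article we study the isomorphisms and embeddings between the groups of piecewise affine maps introduced by Bieri and Strebel \cite{BS} and by Stein \cite{Stein}. These generalise Thompson's groups by allowing arbitrary slopes and breakpoints.

Bieri and Strebel proved in 1985 that an isomorphism between their groups on intervals is induced by a piecewise linear map, provided that the group of slopes is not cyclic. Some hypothesis is needed. Although Brin \cite{Brin} found only piecewise linear automorphisms for $F$ and $T$, Brin and Guzm\'an \cite{BG} found \emph{exotic} ones for $F_n$ and $T_n$ when $n>2$. Bleak, Cameron, Maissel, Navas and Olukoya \cite{BCMNO} later showed that the automorphisms of the Higman--Thompson groups $G_{n,r}$ form a large group of transducers. For a general cyclic group of slopes, such as the one generated by $3/2$ or by the golden ratio, it has remained unclear which behaviour to expect.

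We show that the Higman--Thompson groups are the only exceptions.

The argument has three steps, modelled on those of \cite{BCMNO}. First, we realise an isomorphism by a conjugating map, using Rubin's theorem, and we give a substitute for that theorem which applies to embeddings. Next, we consider the \emph{local actions} of the conjugating map, which record what it does near each point, up to rescaling. A group element and its conjugate each have finitely many pieces, so the element carries local actions to local actions with finitely many exceptions. Last, we play these comparisons against one another. In \cite{BCMNO} they leave finitely many local actions, which are the states of a synchronizing transducer. For our groups there are more comparisons available. On a suitable interval they leave a single local action along each coset of a dense subgroup, and this forces the map to be affine there.

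We now define the groups, and then state the results and relate them to earlier work.

\subsection{Intervals and groups}

A \emph{pair} $(A,P)$ consists of a non-trivial subgroup $P$ of $\R_{>0}$ and a non-zero additive subgroup $A$ of $\R$ with $PA=A$. We assume neither finite generation nor countability. Set
\[
\Gamma(A,P):=\{x\mapsto px+a\mid p\in P,\ a\in A\},\qquad [P,A]:=\sum_{p\in P}(p-1)A .
\]
Both $A$ and $[P,A]$ are dense in $\R$.

Let $\ell\in A$ be positive. The group $V(A,P,\ell)$ consists of the right-continuous bijections of $[0,\ell)$ that are piecewise in $\Gamma(A,P)$, with finitely many breakpoints, all in $A$. Those which induce homeomorphisms of $\R/\ell\Z$ form the group $T(A,P,\ell)$. Those which are continuous on $[0,\ell)$ form the group $F(A,P,\ell)$.

Two families of pairs need names. We call $(A,P)$
\begin{itemize}
\item \emph{integral} if $P=\gen{n}$ and $A=s\Z[1/n]$, for an integer $n\geq2$ and a real number $s>0$;
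\item \emph{quadratic} if $A\cong\Z^2$.
\end{itemize}
The integral pairs give the Higman--Thompson groups $F_n$, $T_{n,r}$ and $G_{n,r}$. Cleary's group $F_\tau$ \cite{Cleary} comes from the quadratic pair $(\Z[\tau],\gen{\tau})$, where $\tau$ is the golden ratio. For coprime integers $p>q>1$, the groups
\[
F_{p,q}:=F(\Z[1/pq],\gen{p,q},1),\qquad F_{p/q}:=F(\Z[1/pq],\gen{p/q},1)
\]
come from pairs which are neither integral nor quadratic.

\subsection{Discussion and statements of results}

Our first theorem says that exotic isomorphisms do not occur outside the integral case.

\begin{theorem}\label{thm:main}
Let $X$ be one of $F$, $T$, $V$, and suppose that $(A,P)$ is not integral. Every isomorphism $X(A,P,\ell)\to X(A',P',\ell')$ is conjugation by a piecewise affine map. Moreover $P'=P$, and $A'=sA$ for some $s>0$.

The map has finitely many pieces if $X$ is $T$ or $V$. If $X=F$, its pieces can accumulate only at the ends of the interval.
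\end{theorem}

For $X=F$ and $P$ not cyclic, this is the theorem of Bieri and Strebel \cite[Chapter E]{BS}. Their argument uses the density of $P$ in $\R_{>0}$. Liousse \cite{Liousse} proved related rigidity results for Stein's circle groups with several integer slopes. For $X=V$, Matui \cite{Matui} classified the groups with $P$ finitely generated and $A$ of rank at least two, and obtained necessary conditions when $A$ has rank one. Theorem \ref{thm:main} gives the following classification.

\begin{theorem}\label{thm:class}\leavevmode
\begin{enumerate}
\item Let $X$ be $T$ or $V$, and suppose that $(A,P)$ is not integral. Then $X(A,P,\ell)\cong X(A',P',\ell')$ if and only if $P'=P$ and there is $s>0$ with $A'=sA$ and $\ell'-s\ell\in[P,A']$.
\item Suppose that $P$ is cyclic. Then $F(A,P,\ell)\cong F(A',P',\ell')$ if and only if $P'=P$ and $A'=sA$ for some $s>0$.
\end{enumerate}
\end{theorem}

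The groups $V(A,P,\ell)$ of integral pairs were classified by Higman \cite{Higman} and Pardo \cite{Pardo}. So the groups $V(A,P,\ell)$ are now classified for all pairs. Together with \cite{BS}, the same holds for the groups $F(A,P,\ell)$. We add nothing about the circle groups of integral pairs.

\subsubsection{On outer automorphisms}

The groups $\Out(G_{n,r})$ are infinite and complicated \cite{BCMNO}. For all other pairs the outer automorphism group is abelian, and can be written down.

\begin{theorem}\label{thm:out}
Let $X$ be $T$ or $V$, and suppose that $(A,P)$ is not integral. Then
\[
\Out(X(A,P,\ell))\cong\{\sigma\in\R^\times\mid \sigma A=A,\ |\sigma|\ell-\ell\in[P,A]\}/P .
\]
\end{theorem}

For instance, this group has order two for $(\Z[\tau],\gen\tau)$ and for $(\Z[1/6],\gen{2,3})$. It is $\Z\times\Z/2\Z$ for $(\Z[1/6],\gen{3/2})$.

\subsubsection{On embeddings}

Write $\PL$ for the group of all increasing piecewise linear homeomorphisms of $[0,1]$ with finitely many breakpoints. Let $G$ be the commutator subgroup of the group of elements of $F(A,P,\ell)$ that are trivial near $0$ and near $\ell$.

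\begin{theorem}\label{thm:embed}
Suppose that $(A,P)$ is neither integral nor quadratic.
\begin{enumerate}
\item Let $\rho:G\to\PL$ be a homomorphism, and let $Y$ be a component of the set of points moved by $\rho(G)$. There is a homeomorphism $h:(0,\ell)\to Y$, piecewise affine on compact subintervals, such that $\rho(f)h=hf$ for all $f\in G$.
\item The group $F(A,P,\ell)$ embeds in $F(A',P',\ell')$ if and only if $P\leq P'$ and $sA\subseteq A'$ for some $s>0$.
\end{enumerate}
\end{theorem}

Much of the earlier work on embeddings concerns Thompson's group $F=F(\Z[1/2],\gen2,1)$ as the target. Lodha \cite{Lodha} proved that $F_{p,q}$ does not embed in $F$. Hyde and Moore \cite{HM} found an obstruction based on irrational rotation numbers. It excludes $F_\tau$, but they left open the case of the groups $F_{p/q}$. Belk, Hyde and Moore \cite{BHM} then excluded $F_{3/2}$ by finding a particular circle map with irrational rotation number. We can treat all pairs.

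\begin{cor}\label{cor:F}
The group $F(A,P,\ell)$ embeds in Thompson's group $F$ if and only if $(A,P)$ is integral. In particular, $F_{p/q}$ does not embed in $F$ for any coprime integers $p>q>1$.
\end{cor}

\subsubsection{An example}

Theorem \ref{thm:embed} fails for integral pairs. Let $h$ be the homeomorphism of $[0,1]$ determined by
\[
h\left(\tfrac{x}{2}\right)=\tfrac13h(x),\qquad h\left(\tfrac{1+x}{2}\right)=\tfrac13+\tfrac23h(x).
\]
It is affine on no interval. Yet its restrictions to any two standard dyadic intervals agree up to affine changes of coordinates, so it conjugates $F$ into $F_{2,3}$. Our results show that there is no such function for $F_{3/2}$.

\subsection{Future directions and sources}

For quadratic pairs we do not solve the embedding problem, except as in Corollary \ref{cor:F}. This and a related problem are stated in the final section.

The use of local actions comes from \cite{BCMNO}, where they are attached to cones instead of points. Golan \cite{Golan} has recently developed that method for $F_n$. Proposition \ref{prop:semi} is a variant of known semiconjugacy results \cite{Lodha,HM,BMRT}. Recording the breakpoints of a piecewise action in an almost invariant function is an idea used by Cornulier \cite{Cornulier} and by Lodha, Matte Bon and Triestino \cite{LMT}. Our treatment of translations in rank at least two is close to the cohomological rigidity used by Matui \cite{Matui}. The Markov partition in Subsection \ref{ssec:markov} comes from the usual argument for expansions in a Pisot base \cite{Schmidt}.

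\section{Notation, Intervals, and Groups}

This section collects the facts about the groups that we need. Maps act on the left, $\tau_a$ is the translation $x\mapsto x+a$, and $|J|$ is the length of an interval $J$. All intervals have non-empty interior.

\subsection{Elements with small support}

For an open interval $U\subseteq(0,\ell)$, let $B_U$ be the group of elements of $F(A,P,\ell)$ supported in compact subsets of $U$. Set $G_U:=[B_U,B_U]$. Thus $G=G_{(0,\ell)}$, and $G$ is the union of the groups $G_{(u,w)}$ with $0<u<w<\ell$.

\begin{theorem}[{\cite[Theorem A4.1 and Proposition C10.2]{BS}}]\label{thm:BS}\leavevmode
\begin{enumerate}
\item Let $J$ and $J'$ be compact intervals with endpoints in $A$. There is an increasing homeomorphism $J\to J'$ which is piecewise in $\Gamma(A,P)$, with finitely many breakpoints, all in $A$, if and only if $|J|-|J'|\in[P,A]$.
\item Each group $G_U$ is simple.
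\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:germs}
Let $U\subseteq(0,\ell)$ be an open interval.
\begin{enumerate}
\item If $g\in\Gamma([P,A],P)$ and $J$ is a compact interval with $J\cup gJ\subset U$, then some element of $G_U$ agrees with $g$ on $J$.
\item If $b\in A\cap U$ and $p\in P$, then some element of $G_U$ is the identity just to the left of $b$ and has slope $p$ just to the right of $b$.
\item If $g\in\Gamma(A,P)$ and $x,gx\in(0,\ell)$, then some element of $T(A,P,\ell)$ agrees with $g$ near $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we may enlarge $J$ so that its endpoints lie in $A$. They are moved by elements of $[P,A]$. So Theorem \ref{thm:BS}(1) extends $g|_J$ to an element $f$ of $B_U$. In the same way there is an element $f\in B_U$ with the behaviour required in (2).

In either case choose a compact interval $K\subset U$ whose interior contains the support of $f$ and the interval $J$, or the point $b$. The construction just given, applied to a map which shrinks $K$ into $U\setminus K$, yields $k\in B_U$ with $kK\cap K=\emptyset$. Then $fkf^{-1}k^{-1}$ lies in $G_U$ and agrees with $f$ on $K$.

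For (3), take a small interval $J$ about $x$ with endpoints in $A$. Apply Theorem \ref{thm:BS}(1) to the arcs of $\R/\ell\Z$ complementary to $J$ and $gJ$.
\end{proof}

In particular every orbit of $G_U$ in $U$ is dense. The group $G_U$ is therefore infinite and simple, and so it is perfect.

The groups $F(A,P,\ell)$ realise only the germs of $\Gamma([P,A],P)$. The next lemma shows that this does not affect our case distinctions.

\begin{lemma}\label{lem:types}
If $(A,P)$ is quadratic, then $P$ is generated by a unit $\lambda>1$ of a real quadratic field, and a multiple of $A$ is a lattice in that field. The pair $([P,A],P)$ is integral, or quadratic, exactly when $(A,P)$ is.
\end{lemma}

\begin{proof}
Suppose that $A\cong\Z^2$, and rescale so that $1\in A$. Each $p\in P\setminus\{1\}$ is an eigenvalue of a matrix in $\mathrm{GL}_2(\Z)$, so it is a quadratic unit, and $\Q A=\Q(p)$. The positive units of this field form a cyclic group.

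Thus both properties force $P$ to be cyclic. If $P=\gen\lambda$, then $[P,A]=(\lambda-1)A$ is a multiple of $A$.
\end{proof}

\subsection{The doubled interval}

Let $\CC$ be obtained from $[0,\ell]$ by replacing each $a\in A\cap(0,\ell)$ with two adjacent points $a^-<a^+$. With the order topology, $\CC$ is compact and Hausdorff and has no isolated points. The group $V(A,P,\ell)$ acts on it faithfully by homeomorphisms. Let $\val:\CC\to[0,\ell]$ be the natural map. For $t\notin A$, both $t^+$ and $t^-$ denote the single point over $t$.

\section{More on Conjugators}

Here we turn isomorphisms and embeddings into maps of spaces. For isomorphisms we use the following theorem.

\begin{theorem}[Rubin \cite{Rubin}]\label{thm:rubin}
For $i=1,2$, let $G_i$ be a group of homeomorphisms of a locally compact Hausdorff space $Z_i$ without isolated points. Suppose that, for each $z\in Z_i$ and each open neighbourhood $U$ of $z$, the orbit of $z$ under the elements of $G_i$ supported in $U$ is somewhere dense. Then every isomorphism $G_1\to G_2$ is conjugation by a unique homeomorphism $Z_1\to Z_2$.
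\end{theorem}

By Lemma \ref{lem:germs} this applies to $F(A,P,\ell)$ on $(0,\ell)$ and to $T(A,P,\ell)$ on $\R/\ell\Z$. It applies to $V(A,P,\ell)$ on $\CC$, since that group can interchange any two disjoint intervals of equal length with endpoints in $A$. We call the resulting homeomorphism the \emph{Rubin conjugator}.

\begin{lemma}\label{lem:A}
For $X=F$ and $X=T$, the Rubin conjugator of an isomorphism $X(A,P,\ell)\to X(A',P',\ell')$ carries the points of $A$ onto the points of $A'$.
\end{lemma}

\begin{proof}
A point lies in $A$ if and only if some element of the group is the identity on one side of it, but not on a full neighbourhood. This follows from Lemma \ref{lem:germs}(2) and the fact that elements are affine near points outside $A$.
\end{proof}

For embeddings we have the following substitute.

\begin{prop}\label{prop:semi}
Let $\rho:G\to\PL$ be a homomorphism, and let $Y$ be a component of the set of points moved by $\rho(G)$. There is a continuous monotone surjection $\pi:Y\to(0,\ell)$ with $\pi\rho(f)=f\pi$ for all $f\in G$.
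\end{prop}

\begin{proof}
For an open interval $U\subseteq(0,\ell)$, let $\Omega(U)$ be the open set of points moved by $\rho(G_U)$.

We first show that $\Omega(U)\cap\Omega(W)=\emptyset$ when $U\cap W=\emptyset$. Let $f\in\rho(G_U)$, and let $(y,z)$ be one of the finitely many components of the set of points moved by $f$. The group $\rho(G_W)$ commutes with $f$ and preserves order, so it preserves $(y,z)$. The right-hand slope at $y$ is a homomorphism on this perfect group, and is therefore trivial. So each $k\in\rho(G_W)$ is the identity just to the right of $y$. As $k$ commutes with $f$, it is the identity on all of $(y,z)$.

For $y\in Y$ set
\[
\pi(y):=\inf\{x\mid y\in\Omega((0,x))\}.
\]
By the previous paragraph,
\begin{equation}\label{eq:support}
y\in Y\cap\Omega((u,w))\quad\Longrightarrow\quad u\leq\pi(y)\leq w .
\end{equation}
Hence $\pi$ takes values in $(0,\ell)$. It is equivariant, because $fG_{(0,x)}f^{-1}=G_{(0,fx)}$.

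Let $U$ be an open interval containing $\pi(y)$. Some element of $G_U$ moves $\pi(y)$, so $y\in\Omega(U)$. By \eqref{eq:support}, $\pi$ maps the neighbourhood $Y\cap\Omega(U)$ of $y$ into $\overline U$. Thus $\pi$ is continuous. Its image is connected and $G$-invariant, so it is all of $(0,\ell)$.

It remains to see that the fibres of $\pi$ are connected. Suppose that $y_1<y_2<y_3$ and $\pi(y_1)=\pi(y_3)<\pi(y_2)$; the opposite inequality is similar. Choose $u$ strictly between these two values. Choose $f\in G_{(u,\ell)}$ moving $\pi(y_2)$ outside the compact set $\pi([y_1,y_3])$. By \eqref{eq:support}, $\rho(f)$ fixes $y_1$ and $y_3$. So it keeps $y_2$ in $[y_1,y_3]$, which contradicts equivariance.
\end{proof}

\section{Local Actions}

All the maps of the previous section give real functions of one kind. We describe these functions, define their local actions, and show that a function with essentially one local action is affine.

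\begin{definition}
Let $I$ be an open interval. Let $h:I\to\R$ be right-continuous, with finite left limits, and constant on no subinterval. We call $h$ \emph{admissible} for $(A,P)$ if the following holds. Whenever $g\in\Gamma(A,P)$ and $x,gx\in I$, there are $\varepsilon>0$ and increasing affine maps $\alpha^\pm(g,x)$ of $\R$ such that
\begin{align*}
h(gt)&=\alpha^+(g,x)\bigl(h(t)\bigr)&&\text{for }x\leq t<x+\varepsilon,\\
h(gt)&=\alpha^-(g,x)\bigl(h(t)\bigr)&&\text{for }x-\varepsilon<t<x .
\end{align*}
We call $x$ a \emph{break} of $g$ if $\alpha^+(g,x)\neq\alpha^-(g,x)$.
\end{definition}

As $h$ is nowhere locally constant, the maps $\alpha^\pm(g,x)$ are unique. So they satisfy the chain rule
\[
\alpha^\pm(g'g,x)=\alpha^\pm(g',gx)\,\alpha^\pm(g,x).
\]
Uniqueness also shows that $g$ has finitely many breaks in each compact subset of $I\cap g^{-1}I$. Between consecutive breaks, $\alpha^+(g,\cdot)=\alpha^-(g,\cdot)$ is constant.

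\begin{definition}
The \emph{local action} $h_x$ of $h$ at $x$ is the germ at $0$ of $t\mapsto h(x+t)$, taken up to composition on the left with increasing affine maps. For $p>0$, let $L_p$ be the permutation of the set of all such classes of germs induced by the substitution $t\mapsto t/p$.
\end{definition}

If $g$ has slope $p$, then $h_{gx}=L_ph_x$ exactly when $x$ is not a break of $g$. In particular, for each $a\in A$, the equality $h_{x+a}=h_x$ fails at only finitely many points of any compact subset of $I\cap(I-a)$.

\begin{lemma}\label{lem:admissible}\leavevmode
\begin{enumerate}
\item Let $\varphi$ be the Rubin conjugator of an isomorphism $X(A,P,\ell)\to X(A',P',\ell')$. If $X=F$, set $h:=\varphi$. If $X=T$, let $h$ be the restriction of $\varphi$ to an interval in $(0,\ell)$ whose image avoids $0$. If $X=V$, set $h(t):=\val(\varphi(t^+))$. Then $h$ is admissible for $([P,A],P)$ when $X=F$, and for $(A,P)$ otherwise. All breaks lie in $A$.
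\item Suppose that the map $\pi$ of Proposition \ref{prop:semi} is non-decreasing. Then $h(x):=\max\pi^{-1}(x)$ is admissible for $([P,A],P)$, and $hf=\rho(f)h$ for $f\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $h$ is right-continuous, has left limits, and is at most two-to-one. Given $g$ and $x$, Lemma \ref{lem:germs} provides a group element $f$ which agrees with $g$ near $x$. For $X=V$, the element $\varphi f\varphi^{-1}$ is affine near $\varphi(x^+)$ and near $\varphi(x^-)$. This gives $\alpha^\pm(g,x)$, and the two maps coincide if $x\notin A$. For $X=F$ or $T$, the element $\varphi f\varphi^{-1}$ is affine on each side of $\varphi(x)$. By Lemma \ref{lem:A} it is affine near $\varphi(x)$ if $x\notin A$.

In (2) the fibres of $\pi$ are compact intervals or points. So $h$ is strictly increasing, right-continuous and equivariant. Choose $f\in G$ agreeing with $g$ near $x$. Then $\rho(f)$ is affine just to the right of $h(x)$ and just to the left of $\lim_{t\uparrow x}h(t)$.
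\end{proof}

\begin{lemma}\label{lem:spread}
If an admissible function is affine on some interval, then it is piecewise affine, with finitely many pieces, on every compact subinterval of its domain.
\end{lemma}

\begin{proof}
Given $x$, choose $a\in A$ with $x+a$ in the interior of the given interval. On the two sides of $x$ we have $h=\alpha^\pm(\tau_a,x)^{-1}h\tau_a$, which is affine.
\end{proof}

\begin{lemma}\label{lem:one}
Let $h$ be admissible, let $B$ be a dense subgroup of $A$, and let $I_1\subseteq I$ be an open interval. Suppose that $h_x=h_y$ whenever $x,y\in I_1$ and $y-x\in B$. Then $h$ is affine on some interval.
\end{lemma}

\begin{proof}
For small $b\in B$, the translation $\tau_b$ has no break in $I_1\cap(I_1-b)$. So there is one affine map $\alpha_b$ with $h(t+b)=\alpha_b(h(t))$ on that interval. The chain rule gives $\alpha_{b+b'}=\alpha_b\alpha_{b'}$ for small $b$ and $b'$. Hence the maps $\alpha_b$ commute. Either they are all translations, or they have a common fixed point, which we may take to be $0$ by subtracting a constant from $h$.

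Choose $x_0\in I_1$ with $h(x_0)\neq0$. For small $b$ we have
\[
h(x_0+b)=h(x_0)+\theta(b)\qquad\text{or}\qquad h(x_0+b)=h(x_0)e^{\theta(b)}
\]
in the two cases respectively, where $\theta$ is additive. By right-continuity $\theta(b)\to0$ as $b\to0$, so $\theta(b)=\sigma b$ for a constant $\sigma$. By right-continuity again, the formula holds for all small real $b$. Also $\sigma\neq0$, since $h$ is not locally constant.

In the first case $h$ is affine near $x_0$. In the second, choose $g\in\Gamma(A,P)$ with slope $p\neq1$ and with fixed point close to $x_0$. Admissibility makes $e^{p\sigma t}$ an affine function of $e^{\sigma t}$ on an interval, which is impossible.
\end{proof}

\section{Admissible Functions Admit One Local Action}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:local}
Let $h$ be admissible for a pair $(A,P)$ which is not integral. If the pair is quadratic, suppose also that all breaks lie in $A$. Then $h$ is piecewise affine on every compact subinterval of its domain.
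\end{theorem}

By Lemmas \ref{lem:spread} and \ref{lem:one}, it is enough to find a dense subgroup $B\leq A$ and an open interval $I_1$ such that
\begin{equation}\tag{$*$}\label{eq:goal}
h_x=h_y\quad\text{whenever }x,y\in I_1\text{ and }y-x\in B .
\end{equation}

Here is an outline. Along most cosets of a suitable subgroup, no break is ever met, and the local action is constant. For an integral pair nothing more can be said, and the remaining cosets can carry a transducer. For other pairs we compare the remaining cosets with good ones. In rank one we do so by means of a second family of cosets which crosses the first, or of an extra translation. In higher rank an extra translation is again available, except for quadratic pairs. For those we add up the jumps of the slopes.

\subsection{Rank one}

Suppose that $A$ has rank one. Make a change of variable $t\mapsto x_0+ut$, with $x_0\in A\cap I$ and $u\in A$ small and positive. We may then assume that $1\in A\subseteq\Q$ and $[0,1]\subset I$. It follows that $P\subset\Q$.

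If $P$ contains a number greater than $1$ which is not an integer, let $\lambda$ be such a number. Otherwise $P$ is discrete, and we let $\lambda>1$ be its generator. Write $\lambda=m/n$ in lowest terms, and put $L:=L_\lambda$. Then
\[
M:=\Z[1/m]=\Z[\lambda^{-1}]\qquad\text{and}\qquad M':=\Z[1/n]=\Z[\lambda]
\]
are contained in $A$. We call the cosets of $M$ in $\R$ \emph{rows}, and the cosets of $M'$ \emph{columns}.

Let $\kappa$ be the function on $\R$ of period $1/mn$ such that $\kappa(x)=h_x$ for $0\leq x<1/mn$.

\begin{lemma}\label{lem:rows}
We have $\kappa(x)=h_x$ for all but finitely many $x\in[0,1]$. Moreover, there is a finite set $E\subset\R$ such that $\kappa$ is constant on every row outside
\[
E_+:=\bigcup_{k\geq0}(\lambda^{-k}E+M),
\]
and on every column outside
\[
E_-:=\bigcup_{k\geq1}(\lambda^{k}E+M').
\]
\end{lemma}

\begin{proof}
The first statement holds because each of the finitely many translations involved has finitely many breaks. In the same way, $\kappa(\lambda x)=L\kappa(x)$ for all but finitely many $x\in[0,1/m)$. Adding $1/m$ to $x$ adds $1/n$ to $\lambda x$, and so changes neither side. Hence there is a finite set $E$ with
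\[
\kappa(\lambda x)=L\kappa(x)\qquad\text{for all }x\notin E+\Z .
\]

Let $x\notin E_+$. Then $\lambda^kx\notin E+\Z$ for all $k\geq0$, so $\kappa(\lambda^kx)=L^k\kappa(x)$. The same holds for $x+\lambda^{-k}$, which is in the same row. Therefore
\[
\kappa(x+\lambda^{-k})=L^{-k}\kappa(\lambda^kx+1)=L^{-k}\kappa(\lambda^kx)=\kappa(x).
\]
The numbers $\lambda^{-k}$ generate $M$ as a group, so $\kappa$ is constant on the row.

Similarly, if $x\notin E_-$, then $\kappa(x)=L^k\kappa(\lambda^{-k}x)$ for all $k\geq0$. This gives $\kappa(x+\lambda^k)=\kappa(x)$, and the numbers $\lambda^k$ generate $M'$.
\end{proof}

We will use the following observation twice. If $e'$ is irrational, then the numbers $\lambda^je'$, for $j\in\Z$, lie in distinct cosets of $\Q$. So for any real $e$ there is at most one $j$ with $e-\lambda^je'\in\Q$.

\begin{lemma}\label{lem:fraction}
If $n>1$, then \eqref{eq:goal} holds with $B=\Z[1/mn]$ on some interval.
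\end{lemma}

\begin{proof}
We have $M+M'=B$ and $M\cap M'=\Z$. So each coset $O$ of $B$ contains infinitely many rows and infinitely many columns. Each row in $O$ meets each column in $O$ in one coset of $\Z$.

A rational $e\in E$ with denominator $d$ contributes finitely many rows to $E_+$, since they all lie in $d^{-1}M$ and $d^{-1}M/M$ is finite. Likewise it contributes finitely many columns to $E_-$. An irrational $e\in E$ contributes at most one row or column to each coset $O$. So $O$ contains a row outside $E_+$ and a column outside $E_-$. Every such row meets every such column. By Lemma \ref{lem:rows}, $\kappa$ is therefore constant on $O\setminus(E_+\cap E_-)$.

Next, $E_+\cap E_-$ is a finite union of cosets of $\Z$. Indeed, suppose that $\lambda^{-k}e+M$ meets $\lambda^{k'}e'+M'$. If $e$ and $e'$ are rational, there are only finitely many possible rows and columns. Otherwise both are irrational and $e-\lambda^{k+k'}e'\in\Q$. This determines $k+k'$, and leaves finitely many choices for $k\geq0$ and $k'\geq1$.

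Now choose $I_1\subset[0,1]$ to avoid $E_+\cap E_-$ and the finitely many points where $\kappa(x)\neq h_x$.
\end{proof}

\begin{lemma}\label{lem:integer}
If $n=1$ and $(A,P)$ is not integral, then \eqref{eq:goal} holds with $B=M$ on some interval.
\end{lemma}

\begin{proof}
Here $P=\gen m$. We claim that $(E_+-E_+)\cap\Q\subseteq d^{-1}M$ for some integer $d\geq1$. Suppose that $m^{-k}e-m^{-k'}e'$ is rational, where $e,e'\in E$. Either $e$ and $e'$ are both rational, or they determine $k-k'$. In the second case the number is $m^{-k}$ times a rational number depending only on $e$ and $e'$. The claim follows.

Since $M$ is a principal ideal domain and the pair is not integral, $A$ is not contained in $d^{-1}M$. The set $A\setminus d^{-1}M$ is a union of rows, so it contains some $a\in(0,1/2)$. For every $x\in E_+$ we then have $x+a\notin E_+$.

Choose $I_1\subset[0,1/2]$ so that $h_x=\kappa(x)=\kappa(x+a)$ for all $x\in I_1$. This excludes only finitely many points. Let $x,y\in I_1$ lie in one row. Either that row or its translate by $a$ is outside $E_+$, so $h_x=h_y$ by Lemma \ref{lem:rows}.
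\end{proof}

\subsection{Higher rank}

Suppose that $A$ has rank at least two. Choose rationally independent positive $a,b\in A$, small enough that some interval
\[
K=[x_0,x_0+a+b)
\]
has closure in $I$. Put $B:=\Z a+\Z b$, and identify $K$ with $\R/(a+b)\Z$. For $d\in A$, the rotation $R_d$ of $K$ is piecewise a translation by an element of $A$. Hence $h_{R_dx}=h_x$ for all but finitely many $x\in K$.

Write $R:=R_a$. Thus $Rx=x+a$ for $x<x_0+b$, and $Rx=x-b$ otherwise. The orbits of $R$ are the infinite sets $(x+B)\cap K$.

\begin{lemma}\label{lem:higher}
If $(A,P)$ is not quadratic, then \eqref{eq:goal} holds for this $B$ on some interval.
\end{lemma}

\begin{proof}
Call an orbit of $R$ \emph{good} if $x\mapsto h_x$ is constant on it. All but finitely many orbits are good. As $A\not\cong\Z^2$, the group $A/B$ is infinite. So for each remaining orbit $O$ there is $d\in A$ such that $R_dO$ is good. It follows that $h_x$ is constant on $O$ outside a finite set. Choose $I_1\subset K$ to avoid these finitely many finite sets.
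\end{proof}

\subsection{Quadratic pairs}

Now let $A\cong\Z^2$, and write $P=\gen\lambda$ with $\lambda>1$. Let $c^\pm(g,x)$ be the logarithm of the slope of $\alpha^\pm(g,x)$.

We allow slightly more breaks than Theorem \ref{thm:local} does, as this will be needed in Subsection \ref{ssec:markov}. Let $C\leq\R$ be a group with $A\leq C$ and $(\lambda-1)C\subseteq A$. Then $C/A$ is finite, and translations by elements of $C$ normalise $\Gamma(A,P)$. For a set $\Sigma$ of representatives of $C/A$, put
\[
\bar c^{\,\pm}(g,x):=\sum_{z\in\Sigma}c^\pm(\tau_zg\tau_z^{-1},x+z)
\]
wherever this is defined. Both $c^\pm$ and $\bar c^{\,\pm}$ satisfy the additive form of the chain rule.

\begin{lemma}\label{lem:average}
Suppose that all breaks lie in $C$. There are a choice of $\Sigma$, an open interval $I_1$ and a number $\gamma$ with the following property. Whenever $x,gx\in I_1$, we have $\bar c^{\,\pm}(g,x)=0$ if $g$ is a translation, and $\bar c^{\,\pm}(g,x)=\gamma$ if $g$ has slope $\lambda$.
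\end{lemma}

\begin{proof}
By the Euclidean algorithm, $A$ has bases consisting of arbitrarily small positive numbers. Form $K$ and $R$ as above from such a basis $a,b$, with $x_0\notin C$. The points $x_0$, $x_0+a$ and $x_0+b$ are not breaks. As $A$ is dense, we can choose the elements of $\Sigma$ so small that adding them moves none of these three points across a break of $\tau_a$ or $\tau_b$, and keeps $\overline K$ inside $I$.

\smallskip\noindent{\it Removing the jumps.} Put
\[
j(d,x):=c^+(\tau_d,x)-c^-(\tau_d,x),
\]
and define $\bar\jmath$ from $\bar c$ in the same way. Both vanish for $x\notin C$. Let $O$ be one of the finitely many orbits of $R$ in $C\cap K$. By the chain rule there is a function $J$ on $O$ with $\bar\jmath(y'-y,y)=J(y')-J(y)$ for all $y,y'\in O$. Then
\[
\sum_{y\in O}\bigl(J(Ry)-J(y)\bigr)=\sum_{y\in O\cap(x_0,x_0+b)}\bar\jmath(a,y)-\sum_{y\in O\cap(x_0,x_0+a)}\bar\jmath(b,y),
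\]
and each sum has finitely many non-zero terms.

As $z$ runs over $\Sigma$, the sets $O+z$ lie in all the different cosets of $A$ in $C$. By the choice of $\Sigma$, the first sum on the right is therefore the sum of all the jumps of $c^+(\tau_a,\cdot)$ on $(x_0,x_0+b)$. The second sum has a similar description. So the right-hand side equals
\[
\bigl(c^+(\tau_a,x_0+b)-c^+(\tau_a,x_0)\bigr)-\bigl(c^+(\tau_b,x_0+a)-c^+(\tau_b,x_0)\bigr).
\]
This is zero, by the chain rule for $\tau_a\tau_b=\tau_b\tau_a$.

It follows that $J(R^ky)$ has the same eventual value as $k\to+\infty$ and as $k\to-\infty$. So $J$ is constant outside a finite subset of $O$. Choose $I_1\subset K$ to avoid these finite sets. Then $\bar c^{\,\pm}(\tau_d,x)$ is a number $\chi(d)$ which does not depend on the sign or on $x$, so long as $x,x+d\in I_1$. The function $\chi$ is additive on small elements of $A$.

\smallskip\noindent{\it Translations.} Choose $g$ of slope $\lambda$ with its fixed point in $I_1$. Choose $x$ with $x,gx\in I_1$ such that $\bar c^{\,+}(g,\cdot)$ is constant near $x$. The chain rule for $g\tau_d=\tau_{\lambda d}g$ gives $\chi(\lambda d)=\chi(d)$ for small $d$. There is an integer $N\geq1$ with $NA\subseteq(\lambda-1)A$. For small $d\in A$, write $Nd=(\lambda-1)e$ with $e\in A$. Then
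\[
N\chi(d)=\chi(\lambda e)-\chi(e)=0 .
\]
After shrinking $I_1$, we have the statement about translations.

\smallskip\noindent{\it Slope $\lambda$.} Let $g$ and $g'$ have slope $\lambda$, and let $x,gx,x',g'x'\in I_1$. Take $y\in x+A$ slightly to the right of $x'$. Then $g'=\tau_eg\tau_{x-y}$ for some $e\in A$, and the three factors move $y$ successively to $x$, $gx$ and $g'y$, all of which are in $I_1$. Hence
\[
\bar c^{\,+}(g',x')=\bar c^{\,+}(g',y)=\bar c^{\,+}(g,x).
\]
Call this value $\gamma$. The values of $\bar c^{\,-}$ are left limits of those of $\bar c^{\,+}$.
\end{proof}

\begin{lemma}\label{lem:quadratic}
If all breaks lie in $A$, then \eqref{eq:goal} holds with $B=A$ on some interval.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:average} with $C=A$. Then $\Sigma$ has one element, and we obtain an interval $I_2$ such that $\alpha^\pm(\tau_d,x)$ is a translation whenever $x,x+d\in I_2$. Put $D(x):=h(x)-\lim_{t\uparrow x}h(t)$. For such $x$ and $d$, the point $x$ is a break of $\tau_d$ exactly when $D(x+d)\neq D(x)$.

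Form $K$ and $R$ afresh inside $I_2$. Then $D(Rx)=D(x)$ for all but finitely many $x\in K$. Since $h$ has one-sided limits, for each $\eta>0$ only finitely many points of $K$ satisfy $|D(x)|>\eta$. Thus $D$ tends to zero in both directions along every orbit of $R$. So it vanishes on all but finitely many orbits, and outside a finite subset of each of the others. Choose $I_1\subset K$ on which $D=0$.
\end{proof}

Lemmas \ref{lem:fraction}, \ref{lem:integer}, \ref{lem:higher} and \ref{lem:quadratic} cover all cases, and Theorem \ref{thm:local} is proved.

\section{Finding our Place among the Piecewise Affine Maps}

We now deduce the results of the introduction. We begin with embeddings, because Corollary \ref{cor:F} is used in the proof of Theorem \ref{thm:main}.

\subsection{Embeddings}

\begin{proof}[Proof of Theorem \ref{thm:embed}]
For (1), take $\pi$ from Proposition \ref{prop:semi}. After conjugating $\rho$ by $y\mapsto1-y$ if necessary, we may assume that $\pi$ is non-decreasing. Let $h$ be the function of Lemma \ref{lem:admissible}(2). By Lemma \ref{lem:types} and Theorem \ref{thm:local}, $h$ is piecewise affine on compact intervals. The points with a non-trivial fibre under $\pi$ are the discontinuities of $h$. They form a discrete $G$-invariant set, which is empty because the orbits of $G$ are dense. So $h$ is a homeomorphism onto $Y$.

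For (2), let $\rho$ be an embedding of $F(A,P,\ell)$ in $F(A',P',\ell')$. Part (1) applies equally on $[0,\ell']$. It gives a conjugating map $h$ with $h(x)=\sigma x+d$ on some open interval $U$. Let $b\in A\cap U$ and $p\in P\setminus\{1\}$, and take $f\in G_U$ as in Lemma \ref{lem:germs}(2). Then $\rho(f)$ has slope $1$ on one side of $h(b)$ and slope $p$ on the other. So $p\in P'$ and $\sigma b+d\in A'$. The differences of points of $A\cap U$ generate $A$, whence $|\sigma|A\subseteq A'$.

Conversely, suppose that $P\leq P'$ and $sA\subseteq A'$. Multiplying $s$ by an element of $P$, we may assume that $s\ell\leq\ell'$. Conjugation by $x\mapsto sx$ then gives an embedding.
\end{proof}

For quadratic pairs we need the following special case of the main results of Hyde and Moore.

\begin{theorem}[\cite{HM}]\label{thm:HM}
Let $a,b>0$ with $a/b$ irrational. Suppose that a subgroup of $\PL$ contains elements which agree with $\tau_a$ and $\tau_b$ on a common interval of length $a+b$. Then it does not embed in $F$.
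\end{theorem}

\begin{proof}[Proof of Corollary \ref{cor:F}]
If $(A,P)$ is integral, then $F(A,P,\ell)$ embeds in $F_n$ by rescaling. The group $F_n$ embeds in $F$ by the standard replacement of each $n$-ary caret with a fixed binary tree having $n$ leaves.

If $(A,P)$ is quadratic, then $[P,A]$ contains arbitrarily small rationally independent positive numbers. So Lemma \ref{lem:germs}(1) and Theorem \ref{thm:HM} show that there is no embedding.

For any other pair, an embedding would give $P\leq\gen2$ and $sA\subseteq\Z[1/2]$, by Theorem \ref{thm:embed}. Then $P=\gen{2^k}$ for some $k\geq1$, and $sA$ is an ideal of the principal ideal domain $\Z[1/2^k]$. This would make the pair integral.
\end{proof}

\subsection{Getting the slopes to agree}\label{ssec:markov}

Let $\varphi$ be a Rubin conjugator as in Theorem \ref{thm:main}. By Lemma \ref{lem:admissible} and Theorem \ref{thm:local}, $\varphi$ is affine on some interval, except possibly when $X=F$ and $(A,P)$ is quadratic. In that case the available translations lie in $[P,A]$, while the breaks may lie anywhere in $A$. We deal with it by averaging over $A/[P,A]$.

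\begin{prop}\label{prop:Fquad}
Let $(A,P)$ be quadratic. The Rubin conjugator $\varphi$ of an isomorphism $F(A,P,\ell)\to F(A',P',\ell')$ is affine on some interval.
\end{prop}

\begin{proof}
The pair $(A',P')$ is not integral, by Corollary \ref{cor:F}. If it is not quadratic, apply Theorem \ref{thm:local} to $\varphi^{-1}$. So suppose that both pairs are quadratic. Write $P=\gen\lambda$ and $P'=\gen\mu$, with $\lambda,\mu>1$. After rescaling, $A$ is a lattice in $\Q(\lambda)$.

Apply Lemma \ref{lem:average} to $\varphi$ and the pair $([P,A],P)$, with $C=A$. We obtain $\Sigma$, $I_1$ and $\gamma$. Put $N:=|\Sigma|$.

At a point of $A$, the one-sided germs of the elements fixing it form a copy of $P$, by Lemma \ref{lem:germs}(2). By Lemma \ref{lem:A}, $\varphi$ carries this group onto the corresponding copy of $P'$. It sends the repelling generator $\lambda$ to the repelling generator $\mu$. Evaluating $\bar c^{\,+}$ on the dilation by $\lambda$ about a point of $A\cap I_1$, we find that $\gamma=N\log\mu$.

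For an interval $J\subset I_1$ and $z\in\Sigma$, put
\[
\nu_z(J):=|\varphi(J+z)|,\qquad H(J):=\Bigl(\prod_{z\in\Sigma}\nu_z(J)\Bigr)^{1/N}.
\]

\smallskip\noindent{\it A Markov partition.} Choose a compact interval $K\subset I_1$ with endpoints in $A$. Cut it at points of $A$ into finitely many pieces $J$, each mapped into $K$ by some $g_J\in\Gamma([P,A],P)$ of slope $\lambda$. Cutting further, we may assume that no $\tau_zg_J\tau_z^{-1}$ has a break in the interior of $J+z$.

Follow the endpoints of the pieces forwards, applying $g_J$ to a point whenever it lies in the closed piece $J$. All the points obtained lie in $A\cap K$. Their Galois conjugates are bounded, since there are finitely many maps $g_J$ and the conjugate of $\lambda$ has modulus less than $1$. So there are only finitely many such points. Cut at all of them, keeping the same maps on the smaller pieces. Now each $g_JJ$ is a union of pieces.

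On each piece $J$, the map $g_J$ multiplies the measure $\nu_z$ by a constant. The product of these constants over $z\in\Sigma$ is $e^\gamma=\mu^N$. Hence $H(g_JJ)=\mu H(J)$.

Restrict attention to a minimal non-empty set of pieces which, with each $J$, contains all the pieces in $g_JJ$. Let $Q$ be its transition matrix, so that $Q_{JJ'}=1$ if $J'\subseteq g_JJ$ and $Q_{JJ'}=0$ otherwise. This matrix is irreducible. The lengths $|J|$ form a positive eigenvector with eigenvalue $\lambda$, so $\lambda$ is the Perron eigenvalue.

\smallskip\noindent{\it Comparing $\lambda$ and $\mu$.} H\"older's inequality gives
\begin{equation}\label{eq:holder}
\mu H(J)=H(g_JJ)\geq\sum_{J'}Q_{JJ'}H(J').
\end{equation}
Pairing with a positive left eigenvector of $Q$ shows that $\mu\geq\lambda$. The same argument for $\varphi^{-1}$ shows that $\lambda\geq\mu$. So $\mu=\lambda$, and equality holds in \eqref{eq:holder} for every $J$.

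This has two consequences. First, $H$ is a Perron eigenvector, so $H(J)$ is proportional to $|J|$. Secondly, by the case of equality in H\"older's inequality, the ratio $\nu_z(J')/\nu_z(g_JJ)$ does not depend on $z$ when $J'\subseteq g_JJ$. Therefore
\[
\frac{\nu_z(J')}{\nu_z(g_JJ)}=\frac{H(J')}{H(g_JJ)}=\frac{|J'|}{|g_JJ|}.
\]
Refine a piece $J$ by pulling the partition back $k$ times. Each map $g_J$ preserves ratios of $\nu_z$-measures and of lengths on its piece. So, by induction, every interval of the refinement occupies the same proportion of $J$ for $\nu_z$ as for length. The mesh tends to zero as $k\to\infty$. Hence $\nu_z$ is proportional to length on $J$, and $\varphi$ is affine on $J+z$.
\end{proof}

\subsection{Isomorphisms and the outer quotient}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have shown that the Rubin conjugator $\varphi$ is given by $x\mapsto\sigma x+d$ over some open interval $U$. Let $U':=\sigma U+d$. This affine map carries $A\cap U$ onto $A'\cap U'$. For $X=F$ or $T$ this is Lemma \ref{lem:A}. For $X=V$ it holds because the homeomorphism $\varphi$ must match doubled points with doubled points. Taking differences gives $\sigma A=A'$.

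Conjugation by $\varphi$ matches the elements compactly supported in $U$ with those compactly supported in $U'$, and it preserves their slopes. So $P=P'$, by Lemma \ref{lem:germs}(2).

Every point has a neighbourhood which some group element $f$ carries into $U$. On that neighbourhood,
\[
\varphi=(\varphi f\varphi^{-1})^{-1}\,\varphi\,f .
\]
So $\varphi$ is locally piecewise affine, with slopes in $\sigma P$ and breakpoints in $A$. For $X=T$ or $V$, compactness leaves finitely many pieces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
For (1), suppose that there is an isomorphism, and put $s:=|\sigma|$. The conjugator cuts $[0,\ell]$ into intervals with lengths $\ell_i\in A$. Their images have lengths $sp_i\ell_i$ with $p_i\in P$, and they tile an interval or circle of length $\ell'$. Hence
\[
\ell'-s\ell=\sum_i(p_i-1)s\ell_i\in[P,A'].
\]
Conversely, rescale by $s$, and then conjugate by the map $[0,s\ell]\to[0,\ell']$ given by Theorem \ref{thm:BS}(1).

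For (2), the conditions are necessary by Theorem \ref{thm:main}, unless both pairs are integral. In that case the groups are $F_n$ and $F_{n'}$. Their abelianisations are $\Z^n$ and $\Z^{n'}$ \cite{Brown}, so $n=n'$.

For sufficiency we recall the usual construction, which shows that $\ell$ is immaterial when $P=\gen\lambda$. We may assume that $A'=A$ and $\lambda>1$. Choose small positive $u,u'\in A$ with $(\ell-u)-(\ell'-u')\in[P,A]$. Theorem \ref{thm:BS}(1) gives maps
\[
[0,\ell-u]\to[0,\ell'-u'],\qquad[\ell-u,\ell-u/\lambda]\to[\ell'-u',\ell'-u'/\lambda],
\]
the second because both lengths lie in $[P,A]$. Extend the second map to $[\ell-u,\ell)$ so that it intertwines the contractions by $1/\lambda$ about $\ell$ and $\ell'$. Every element of either group is a power of the relevant contraction near the right endpoint. So the resulting homeomorphism conjugates $F(A,P,\ell)$ onto $F(A,P,\ell')$.
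\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:out}]
By Theorem \ref{thm:rubin}, the automorphism group is the group of Rubin conjugators. The slopes of a conjugator lie in one coset $\sigma P$, and this defines a homomorphism to $\R^\times/P$. A conjugator in the kernel has slopes in $P$, has breakpoints in $A$, and preserves $A$. So the kernel is $X(A,P,\ell)$.

By the two preceding proofs, each $\sigma$ in the image satisfies $\sigma A=A$ and $|\sigma|\ell-\ell\in[P,A]$. Every positive $\sigma$ with these properties is realised as in the proof of Theorem \ref{thm:class}(1). The reflection $x\mapsto\ell-x$ realises $-1$.
\end{proof}

\section{Open problems}

The proof of Lemma \ref{lem:average} shows that the jumps of the slopes have total zero. When the breaks lie in several cosets of $A$, the totals on separate cosets need not be zero for any reason that we can see. This is why quadratic pairs are excluded from Theorem \ref{thm:embed}. The circle map of \cite{BHM}, which has rational slopes and rotation number $\sqrt2-1$, suggests that these pairs do behave differently.

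\begin{question}
For a quadratic pair $(A,P)$, which groups $F(A',P',\ell')$ contain a copy of $F(A,P,\ell)$? For instance, does $F_\tau$ embed in $F_{2,3}$?
\end{question}

Theorem \ref{thm:local} does not require $h$ to be monotone, but Proposition \ref{prop:semi} depends on the order of the interval.

\begin{question}
Does the criterion of Theorem \ref{thm:embed}(2) also decide when $V(A,P,\ell)$ embeds in $V(A',P',\ell')$?
\end{question}

\end{document}
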